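# A dichotomy for fuzzy propositional dynamic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify propositional dynamic logic (PDL), with tests and Kleene star, over all continuous t-norms. For the Gödel t-norm it is EXPTIME-complete and has a finite Hilbert calculus. For every other continuous t-norm it is $\Pi^1_1$-hard, and even the fragment with a single transitive box is not recursively enumerable. Łukasiewicz PDL and product PDL are $\Pi^1_1$-complete. As consequences, global Gödel modal logic is decidable, and validity in transitive Łukasiewicz and product modal logic is undecidable. We also axiomatize PDL with tests and star over every finite FL-algebra with canonical constants.

## 1. Introduction

### 1.1 The logics

A *continuous t-norm* is a continuous, monotone, commutative monoid operation $x\cdot y$ on $[0,1]$ with unit $1$. Its residuum is $x\to y=\max\{z: z\cdot x\le y\}$. The main examples are the Gödel t-norm $\min(x,y)$, the Łukasiewicz t-norm $\max(0,x+y-1)$, and the ordinary product. Formulas and programs are given by

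$$\varphi::=p\mid 0\mid 1\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\cdot\varphi\mid\varphi\to\varphi\mid[\alpha]\varphi\mid\langle\alpha\rangle\varphi,\qquad \alpha::=a\mid\varphi?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*.$$

Write $\neg\varphi$ for $\varphi\to0$, $\varphi^n$ for the $n$-fold product, and $\alpha^+$ for $\alpha;\alpha^*$.

A *model* consists of a nonempty set $W$, values $p(w)\in[0,1]$, and relations $R_a:W^2\to[0,1]$. It is *crisp* if each $R_a$ is $\{0,1\}$-valued. Connectives are evaluated pointwise. The relation $R_{\varphi?}$ has value $\varphi(w)$ at $(w,w)$ and $0$ off the diagonal. Further,

$$R_{\alpha\cup\beta}=R_\alpha\vee R_\beta,\qquad R_{\alpha;\beta}(w,v)=\sup_u R_\alpha(w,u)\cdot R_\beta(u,v),\qquad R_{\alpha^*}=\sup_{n\ge0}R_\alpha^n,$$

$$[\alpha]\varphi(w)=\inf_v\big(R_\alpha(w,v)\to\varphi(v)\big),\qquad \langle\alpha\rangle\varphi(w)=\sup_v R_\alpha(w,v)\cdot\varphi(v).$$

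Here $R_\alpha^n$ is the $n$-fold composition and $R_\alpha^0=R_{1?}$. Thus $R_\alpha(w,v)$ is the supremum of the *weights* of the $\alpha$-paths from $w$ to $v$. The weight of a path is the product of the values of its edges and tests.

A formula is *valid* if it always has value $1$. It is a *global consequence* of $\Gamma$ if it has value $1$ everywhere in every model in which all members of $\Gamma$ do.

### 1.2 Previous results

**Finitely many values.** Sedlár [13] proved decidability of test-free PDL over finite FL-algebras. He proved completeness for the commutative integral ones with canonical constants. He left open tests, the Kleene star, and the extension beyond finite commutative integral algebras. Finite Łukasiewicz chains are treated in [14, 15], and iteration-free logics in [9].

**Gödel logic.** The basic modal logic was axiomatized by Caicedo and Rodríguez [7] and is PSPACE-complete [6]. Aguilera, Diéguez, Fernández-Duque and McLean [1] proved PSPACE-completeness of Gödel linear temporal logic and axiomatized it using co-implication. Pacheco [12] gives non-wellfounded calculi for constructive $\mu$-calculi, including a Gödel variant. Global reasoning was known to be decidable over models in which all infima and suprema are attained [3]. Vidal [17] calls the decidability of unrestricted global Gödel modal logic the main remaining decidability problem for minimal modal logics over continuous t-norms.

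**Other t-norms.** Undecidability is known for fuzzy description logics with general axioms [4]. Vidal proved that global consequence in crisp Łukasiewicz and product modal logic is not recursively enumerable [17], and that local consequence over transitive models is undecidable [16]. These reductions use premises that must hold exactly. For validity, [16] obtains undecidability only after adding the operator $\Delta$, which tests for the exact value $1$.

As far as I know, neither the decidability nor the axiomatizability of PDL had been settled for the Gödel, Łukasiewicz or product t-norm.

### 1.3 New results

**Theorem 1.** *Fix a continuous t-norm.*

**(a)** *If it is the Gödel t-norm, then validity and global consequence from finitely many premises are EXPTIME-complete, both over all models and over crisp models. The formulas valid in all models are exactly the theorems of the finite schematic calculus* GPDL *of Section 6.*

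**(b)** *If it is any other t-norm, then validity is $\Pi^1_1$-hard, both over all models and over crisp models. This holds already for diamond-free formulas with one atomic program. For computable t-norms, including the Łukasiewicz and product t-norms, validity is $\Pi^1_1$-complete.*

**(c)** *In case (b), validity of formulas whose only modality is $[a^+]$ is $\Pi^0_1$-hard, again under both semantics. For the Łukasiewicz t-norm, validity of test-free formulas over all models is $\Pi^0_1$-complete.*

So fuzzy PDL is recursively axiomatizable if and only if the t-norm is the minimum, and the same holds for Sedlár's test-free language. Part (a) solves Vidal's problem. Part (c) shows that the modal logic of transitive frames is undecidable over every other continuous t-norm, without $\Delta$ or premises.

The completeness method also answers the questions of [13] on tests, star, commutativity and integrality.

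**Theorem 2.** *Let $\mathbf A$ be any finite FL-algebra with canonical constants. PDL over $\mathbf A$, in the box language of [13] extended by tests and star, is axiomatized by adding finitely many schemata and rules to the propositional logic of $\mathbf A$.*

The main difficulty in the lower bounds is that a countermodel supplies only a strict inequality, so constraints cannot be imposed exactly. Section 3 therefore simulates a computation approximately, in phases of increasing precision. An iterated test forces every phase to contain a world from which a more precise phase starts.

## 2. Costs

We use the Mostert–Shields theorem (see [8]). The non-idempotent elements of a continuous t-norm form an open set, whose maximal intervals we call *components*. We have $x\cdot y=\min(x,y)$ unless $x$ and $y$ lie in the same component. For each component $I=(l,u)$ there are $M\in\{1,\infty\}$ and a decreasing homeomorphism $c:[l,u]\to[0,M]$ with $c(x\cdot y)=\min(M,c(x)+c(y))$. Every continuous t-norm other than the minimum has a component.

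Extend $c$ by $0$ above $u$ and by $M$ below $l$. Call $c(x)$ the *cost* of $x$, and write $|\varphi|_w=c(\varphi(w))$. The following facts hold for all $x,y\in[0,1]$. They follow from this description and from $x\cdot(x\to y)\le y$.

- **(C1)** $c(x\cdot y)=\min(M,c(x)+c(y))$, $c(x\wedge y)=\max(c(x),c(y))$, and $c(x\vee y)=\min(c(x),c(y))$. If $y\in I$ and $x>y$, then $c(x)<c(y)$.
- **(C2)** $c(y)\le c(x)+c(x\to y)$. If $c(y)<M$, then $c(x\to y)=\max(0,c(y)-c(x))$.
- **(C3)** $|\varphi|_v\le|[\alpha]\varphi|_w+c(R_\alpha(w,v))$.

To keep sums below $M$, both reductions use the formula
$$t:=z^{100}\to z^{101},$$
where $z$ is a variable.

**Lemma 3.** *If $t(w)<1$, then $t(w)$ lies in a component, and $100|t|_w<M$ for the cost function of that component. Conversely, $t$ can be given any value in a component whose cost is less than $1/101$.*

*Proof.* If $z^{100}>z^{101}$, then $z$ lies in a component $(l,u)$ and $100c(z)<M$. We have $t\ge z$. We also have $t<u$, since $u\cdot z^{100}=z^{100}$. For the converse, give $z$ the desired value. ∎

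## 3. Proof of Theorem 1(b)

### 3.1 The reduction

A *machine* with counters $1,\dots,d$ is a regular expression over the instructions $\mathsf{inc}_i,\mathsf{dec}_i,\mathsf{zero}_i$. Write $n\leadsto n'$ if some word of the expression leads from $(n,0,\dots,0)$ to $(n',0,\dots,0)$, passing all zero tests and keeping all counters nonnegative.

Every recursively enumerable relation on $\mathbb N$ is effectively of this form [11]. We may assume that every word begins and ends with $\mathsf{zero}_2\cdots\mathsf{zero}_d$. We may also assume that every word contains $\mathsf{zero}_1$, by first moving the input to another counter.

The existence of an infinite chain $n_0\leadsto n_1\leadsto\cdots$ is $\Sigma^1_1$-hard, since $\leadsto$ can be the child relation of a computable tree. Hardness in Theorem 1(b) therefore follows from the next proposition.

**Proposition 4.** *From a machine one can compute a diamond-free formula $\theta$ with the following properties.*

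1. *If $\theta$ fails in some model over some continuous t-norm, then $\leadsto$ has an infinite chain.*
2. *If $\leadsto$ has an infinite chain, then over every continuous t-norm other than the minimum, $\theta$ fails on the crisp frame $(\mathbb N,\text{successor})$.*

Take variables $y',b,e,x_1,\dots,x_d$ and put
$$y:=y'\vee t,\qquad x_0:=y^{100},\qquad T:=t^2.$$
The value of counter $i$ will be approximately $\log_2(|x_i|/|x_0|)$.

For $\delta\in\{-1,0,1\}^{\{0,\dots,d\}}$ put $k_i=2^{1+\delta_i}$. Let $\chi_\delta$ be the conjunction of the following formulas, for $0\le i\le d$:

$$\begin{aligned}
&(\chi1)\quad T\to[a]T, &\qquad&(\chi2)\quad T\to x_i^4,\\
&(\chi3)\quad x_i^{k_i}\to[a]x_i^2, &&(\chi4)\quad (x_i^{k_i}\to T)\to[a](x_i^2\to T),\\
&(\chi5)\quad x_i\to x_0.
\end{aligned}$$

Put $\mathsf{step}(\delta,g):=(\chi_\delta\wedge g)?;a$. Its intended effect is to multiply each $|x_i|$ by $2^{\delta_i}$. We use the following steps.

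| Step | $\delta$ | $g$ |
|---|---|---|
| $\mathsf{inc}_i$, $\mathsf{dec}_i$ | $+1$, respectively $-1$, at $i$ and $0$ elsewhere | $1$ |
| $\mathsf{zero}_i$ | $0$ | $x_0\to x_i$ |
| $\mathsf{half}$ | $-1$ everywhere | $1$ |
| $\mathsf{idle}$, $\mathsf{begin}$, $\mathsf{end}$ | $0$ | $1$, $b$, $e$ respectively |

The machine is now a program $\mathsf{run}$. Define

$$\begin{aligned}
\beta&:=\mathsf{idle}^*;\mathsf{half}^+;\mathsf{run};\mathsf{begin};\mathsf{idle}^*;\mathsf{end}, &\qquad \psi&:=t\to[\beta](t\cdot y),\\
\gamma&:=a^*;b?;(\psi?;a)^*;e?;a, & \theta&:=\psi\vee\big(([\gamma]t)^2\to t\big).
\end{aligned}$$

The *waiting worlds* of a $\beta$-path are the sources of its $\mathsf{begin}$ step and of the subsequent $\mathsf{idle}$ steps. A world $w$ *stores* $n\in\mathbb N$ if $t(w)$ lies in a component and, for its cost function, $\log_2(|x_1|_w/|x_0|_w)$ is defined and within $1/8$ of $n$. A world stores at most one number.

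### 3.2 One phase

**Lemma 5.** *Suppose $\psi(w)<1$. Then there is a $\beta$-path from $w$ along which $t$ stays in one component, and there is a number $H\ge0$, such that:*

1. *The costs of the tests and edges of the path sum to at most $H$, and $|t|$ varies along the path by at most $H/2$.*
2. *$49H\le|x_0|_w\le|t|_w$, and $|x_0|_{w'}\le\frac23|x_0|_w$ at every waiting world $w'$.*
3. *For some $n\leadsto n'$, the world $w$ stores $n$ and every waiting world stores $n'$.*

*Proof.* Since $\psi(w)<1$, there is a $\beta$-path $w=w_0,\dots,w_m$, of weight $r$, with
$$t(w_0)\cdot r>t(w_m)\cdot y(w_m).$$
As $y\ge t$, this gives $t(w_m)<1$. We use the cost function of the component of $t(w_m)$.

Put $\tau_j=|t|_{w_j}$, $T_j=|T|_{w_j}$, $X_i(j)=|x_i|_{w_j}$ and $\zeta=|y|_{w_m}$. Let $\varepsilon_j$ be the cost of the test at $w_j$ plus the cost of the edge to $w_{j+1}$, and let $E=\sum_{j<m}\varepsilon_j$. We have $\zeta\le\tau_m$ and $100\tau_m<M$, so (C1) gives
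$$\tau_0+E<\tau_m+\zeta\le2\tau_m. \tag{1}$$

*No sum is truncated.* By $(\chi1)$, $T_{j+1}\le T_j+\varepsilon_j$. Hence, for $j<m$,
$$T_j+2\varepsilon_j\le2\tau_0+2E<4\tau_m<M.$$
By $(\chi2)$ and $(\chi3)$, both $|x_i^4|_{w_j}$ and $|x_i^2|_{w_{j+1}}$ are at most $T_j+2\varepsilon_j$. So the costs of these powers are ordinary multiples of $X_i$, and $T_j=2\tau_j$ for all $j\le m$.

*Absolute errors.* Fix $i$ and $j<m$, and put $A=k_iX_i(j)$ and $B=2X_i(j+1)$. The conjuncts $(\chi2)$–$(\chi4)$ give $A\le T_j+\varepsilon_j$, $B\le A+\varepsilon_j$, and
$$T_{j+1}-B\le\max(0,T_j-A)+\varepsilon_j\le T_j-A+2\varepsilon_j.$$
Put $\eta_j=T_j-T_{j+1}+2\varepsilon_j$. Then
$$\varepsilon_j\le\eta_j,\qquad |T_{j+1}-T_j|\le\eta_j,\qquad |2X_i(j+1)-k_iX_i(j)|\le\eta_j. \tag{2}$$
The sum of the $\eta_j$ telescopes, and by (1),
$$H:=\sum_{j<m}\eta_j=2(\tau_0-\tau_m+E)<2\zeta. \tag{3}$$
In particular $\zeta>0$, and claim 1 follows from (2). Also $|\tau_j-\tau_m|\le H/2<\tau_m$, so $0<\tau_j<M$. Thus $t$ stays in one component.

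*Relative errors.* We have $X_0(m)=100\zeta$. Since $k_0\le2$ in every step, (2) gives $X_0(j)\ge X_0(j+1)-\eta_j/2$. Hence $X_0(j)>99\zeta$ for all $j$. By $(\chi5)$,
$$X_i(j)\ge X_0(j)-\varepsilon_j>97\zeta\qquad(j<m). \tag{4}$$
Therefore
$$X_i(j+1)=2^{\delta_i}X_i(j)(1+\rho_{ij}),\qquad \sum_j|\rho_{ij}|\le\frac{H}{97\zeta}<\frac1{48}.$$
Recall that $|\log_2(1+\rho)|\le2|\rho|$ for $|\rho|\le1/2$. So over any segment of the path, $\log_2X_i$ changes by the sum of the corresponding $\delta_i$, up to an error less than $1/24$.

We can now prove claim 2. First, $49H<98\zeta<X_0(0)$. Next, $4X_0(0)\le2\tau_0+H$ by $(\chi2)$, so $X_0(0)\le\tau_0$. Finally, a $\mathsf{half}$ step precedes every waiting world, and $2^{-1+1/24}<2/3$.

*The run is legal.* Put $\lambda_i(j)=\log_2(X_i(j)/X_0(j))$ for $i\ge1$. Over any segment, $\lambda_i$ changes by the net number of increments of counter $i$, up to an error less than $1/12$. By (3) and (4), $\lambda_i(j)\ge-1/24$ for $j<m$. At a $\mathsf{zero}_i$ step we also have $X_i(j)\le X_0(j)+\varepsilon_j$, so $|\lambda_i(j)|\le1/24$ there.

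Define integers $n_i(j)$ by giving counter $i$ the value $0$ at the first $\mathsf{zero}_i$ step, and following the increments and decrements forwards and backwards. Then $|\lambda_i(j)-n_i(j)|<1/8$. Being an integer, $n_i(j)$ is nonnegative for $j<m$, and it is zero at every $\mathsf{zero}_i$ step. So the word read in $\mathsf{run}$ is a legal computation, which proves claim 3. ∎

### 3.3 Proof of Proposition 4

**Part 1.** Suppose $\theta(u_0)<1$. Then $\psi(u_0)<1$, so $t(u_0)$ lies in a component. Let $\tau\in(0,M)$ be its cost. The second disjunct of $\theta$ gives $|[\gamma]t|_{u_0}\le\tau/2$.

We construct worlds $u_0,u_1,\dots$ with $\psi(u_s)<1$. Let $\pi_s$ and $H_s$ be given by Lemma 5 at $u_s$. The world $u_{s+1}$ will be a waiting world of $\pi_s$.

Suppose $u_0,\dots,u_s$ have been chosen. All the paths use the same component, and by claim 2,
$$h:=H_0+\dots+H_s\le\frac{\tau}{49}\sum_{j\ge0}\Big(\frac23\Big)^j=\frac{3\tau}{49}.$$
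Assume that $\psi$ has value $1$ at every waiting world of $\pi_s$. Follow $\pi_0$ to $u_1$, then $\pi_1$ to $u_2$, and so on, and finally follow $\pi_s$ to its end $v$. This is a $\gamma$-path of cost at most $h$. By claim 1 and (C3),
$$\tau-h/2\le|t|_v\le\tau/2+h,$$
which contradicts $h\le3\tau/49$.

So $u_{s+1}$ can be chosen. By claim 3, the numbers stored by $u_0,u_1,\dots$ form an infinite chain.

**Part 2.** Let the word $\sigma_s$ witness $n_s\leadsto n_{s+1}$. Concatenate the blocks
$$\mathsf{half}^{h_s}\ \sigma_s\ \mathsf{begin}\ \mathsf{idle}^{L_s}\ \mathsf{end}\qquad(s=0,1,\dots),$$
where $h_s\ge1$ and $L_s$ are chosen below. The worlds are the positions in this sequence, and $R_a$ is the successor relation. Fix a component and define the valuation as follows.

- The cost of $t$ is $\tau=1/200$ everywhere.
- The cost of $y'$ is positive, is halved at each $\mathsf{half}$ step, and is otherwise constant.
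- $|x_i|=100\,|y'|\,2^{n}$, where $n$ is the current value of counter $i$.
- The variables $b$ and $e$ have value $1$ at the $\mathsf{begin}$ and $\mathsf{end}$ positions respectively, and value $0$ elsewhere.

Choose the initial cost of $y'$ small enough, and each $h_s$ large enough, that $4|x_i|\le2\tau$ always holds. Then $y=y'$, and at every position the test of the step written there has value $1$.

Let $\zeta_s>0$ be the cost of $y$ at the end of block $s$. It does not depend on the numbers $L_j$, so we may choose $L_s$ with $L_s\zeta_{s+1}\ge\tau$.

From any waiting world of block $s$, a $\beta$-path of weight $1$ leads through block $s+1$: read the rest of block $s$ as $\mathsf{idle}$ steps. Hence $|\psi|\ge\zeta_{s+1}$ at these worlds. Every $\gamma$-path tests $\psi$ at all waiting worlds of some block, so it has cost at least $\tau$. Therefore $[\gamma]t$ has value $1$ at world $0$. Block $0$ shows that $\psi(0)<1$. So $\theta(0)<1$. ∎

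### 3.4 The upper bound

Every countermodel has a countable submodel with the same formula values. To obtain it, close a refuting world under paths witnessing the value of each modal formula to within each $1/n$.

A countable model, together with the values of all formulas and programs, can be coded by one real. For a computable t-norm, the statement that these values satisfy the semantic clauses is arithmetical in that real. So non-validity is $\Sigma^1_1$. This completes the proof of Theorem 1(b).

One can also quantify over a code for the t-norm. Hence the set of formulas valid for *all* continuous t-norms is $\Pi^1_1$-complete too.

## 4. A single transitive box

We prove the lower bound in Theorem 1(c). Write $\Box=[a^+]$ and $R=R_{a^+}$. The relation $R$ is transitive: $R(u,v)\cdot R(v,w)\le R(u,w)$.

### 4.1 The reduction

A *matrix system* consists of an initial vector $n^0\in\{-1,0,1\}^d$ with $n^0_1=1$, and finitely many rules $(J,A)$. Here $J\subseteq\{1,\dots,d\}$, and $A\in\mathbb N^{d\times d}$ has row sums at most $2$ and first row $(1,0,\dots,0)$. The rule applies to $n\in\mathbb Z^d$ if $n_i>0$ for all $i\in J$, and it yields $An$. The system *halts* if it can reach a vector with $n_d>0$.

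Halting is $\Sigma^0_1$-hard. To simulate a Minsky machine started with empty counters, use:

- two coordinates holding the constants $1$ and $-1$;
- coordinates holding $k$ and $1-k$ for each counter $k$;
- a $0/1$ coordinate for each state, with the halting state last.

Take variables $p,x_1,\dots,x_d$ and put $q:=p\to t^2$. The *basic* formulas are $t,p,x_i,\Box t,\Box q,\Box x_i$. At a world where $t$ lies in a component, put $\xi_i=|x_i|-|t|$ and consider two conditions.

**Step.** $|B|<3|t|$ for every basic $B$, and $\xi_1>0$. Moreover, either $\xi_d>0$, or for some rule $(J,A)$,
$$\xi_i>0\ \ (i\in J),\qquad |\Box x_i|-|\Box t|<(A\xi)_i\ \ (1\le i\le d),\qquad |p|<2|\Box t|-|\Box q|. \tag{5}$$

**Start.** Step holds, and $\xi_i<n^0_i\xi_1$ for all $i\ge2$.

A condition *holds with margin* $\mu>0$ if it remains true when each inequality $r<r'$ is replaced by $r+\mu\le r'$.

Each inequality can be rearranged as $\sum|B_j|<\sum|B'_j|$, with at most three basic formulas on each side. Translate it as $\prod B_j\to\prod B'_j$. Translate "and" as $\vee$ and "or" as $\wedge$. Let $\varphi$ and $\varphi_0$ be the translations of Step and Start. Then, for $\mu>0$,
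$$|\varphi|\ge\mu\iff\text{Step holds with margin }\mu, \tag{6}$$
and likewise for $\varphi_0$ and Start. Indeed, by Lemma 3 and (C2), either side implies $|B|<3|t|$ for all basic $B$. All the sums are then below $9|t|<M$, so (C1) and (C2) compute the costs exactly.

Define
$$G:=(\varphi_0\to p)\wedge\Box(\varphi\to p),\qquad \vartheta:=(G\to p)\vee(t\to p)\vee(p\to t^2).$$

**Proposition 6.** *If $\vartheta$ fails in some model over some continuous t-norm, then the system halts. If the system halts, then over every continuous t-norm other than the minimum, $\vartheta$ fails on a finite crisp strict linear order.*

### 4.2 A countermodel gives a halting run

Suppose $\vartheta(w_0)<1$. Then $t^2<p<t$ and $G>p$ at $w_0$. So $t(w_0)$ and $p(w_0)$ lie in one component $I$, and
$$\mu:=|p|_{w_0}-|G|_{w_0}>0.$$
By (C2), $|\varphi_0|_{w_0}\ge\mu$, so Start holds at $w_0$ with margin $\mu$. Put $U=\xi_1(w_0)>0$.

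Assume that the system does not halt. We construct worlds $w_j$ with $t(w_j)\in I$, and reachable vectors $n^j$, such that
$$|p|_{w_j}\ge|p|_{w_0}+D_j,\qquad \xi(w_j)\le Un^j,\qquad \xi_1(w_j)\le U-j\mu/2. \tag{7}$$
Here $D_j=\sum_{i<j}c(R(w_i,w_{i+1}))$, and this sum will be finite. The conditions hold for $j=0$.

Given (7), Step holds at $w_j$ with margin $\mu$. For $j=0$ we have seen this. For $j>0$, transitivity, (C2) and (C3) give
$$|p|_{w_j}\le|G|_{w_0}+D_j+|\varphi|_{w_j},$$
so $|\varphi|_{w_j}\ge\mu$ and (6) applies.

Since $\xi_d(w_j)\le Un^j_d\le0$, some rule $(J,A)$ satisfies (5) at $w_j$ with margin $\mu$. By (7), this rule applies to $n^j$. Put $n^{j+1}=An^j$.

We have $0<|\Box t|_{w_j}<M$, so $\Box t(w_j)\in I$. Choose $w_{j+1}$ such that the value
$$s:=R(w_j,w_{j+1})\to t(w_{j+1})$$
lies in $I$ and satisfies $c(s)\ge|\Box t|_{w_j}-\mu/2$.

Since $t(w_{j+1})\le s<1$, the value $t(w_{j+1})$ lies in some component $(l',u')$. Also $R(w_j,w_{j+1})>t(w_{j+1})$, which gives $s<u'$. Hence this component is $I$. So $r=c(R(w_j,w_{j+1}))$ is finite, and
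$$|t|_{w_{j+1}}\ge|\Box t|_{w_j}+r-\mu/2.$$

Combining this with (C2), (C3) and (5), we obtain
$$\begin{aligned}
\xi_i(w_{j+1})&\le|\Box x_i|_{w_j}-|\Box t|_{w_j}+\mu/2\le(A\xi(w_j))_i-\mu/2,\\
|p|_{w_{j+1}}&\ge2|t|_{w_{j+1}}-|q|_{w_{j+1}}\ge2|\Box t|_{w_j}-|\Box q|_{w_j}+r-\mu\ge|p|_{w_j}+r.
\end{aligned}$$
Since $A$ is nonnegative with first row $(1,0,\dots,0)$, this proves (7) for $j+1$.

But Step requires $\xi_1(w_j)>0$ for every $j$, which contradicts (7). So the system halts.

### 4.3 A halting run gives a countermodel

Let $n^0,\dots,n^k$ be a halting run using the matrices $A_0,\dots,A_{k-1}$. Put
$$\xi^0=n^0-\varepsilon(0,1,\dots,1),\qquad \xi^{j+1}=A_j\xi^j-\varepsilon(1,\dots,1).$$
Choose $\varepsilon>0$ so small that $\xi^j_i>0$ whenever $n^j_i>0$.

On the frame $(\{0,\dots,k\},<)$, assign to world $j$ the costs
$$|t|=K-jL,\qquad |x_i|=K-jL+\xi^j_i,\qquad |p|=\tfrac32K+3^j\eta.$$
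First choose $L>0$ larger than all $|\xi_i^{j+1}-\xi_i^j|$. Then choose $K$ large and $\eta>0$ small. All conditions are homogeneous, so we may measure these costs in a unit small enough for Lemma 3 to realize them in a given component.

The costs of $t,q,x_i$ are positive and decrease with $j$. So for each of these formulas $B$, we have $|\Box B|_j=|B|_{j+1}$ when $j<k$. The last inequality of (5) therefore holds at $j<k$ with margin $2\cdot3^j\eta$. All other required inequalities hold with margins that stay bounded away from zero as $\eta\to0$. At world $k$ we use the alternative $\xi_d>0$.

Hence $|\varphi|_j\ge2\cdot3^j\eta$ for all $j$, and $|\varphi_0|_0\ge2\eta$. It follows that $|G|_0\le\frac32K<|p|_0$. Since also $|t|_0<|p|_0<2|t|_0$, we get $\vartheta(0)<1$. This proves Proposition 6. ∎

## 5. Models built from labels

In this section the algebra $\mathbf A$ is either $[0,1]$ with a continuous t-norm or a finite FL-algebra. An FL-algebra is a lattice with a monoid operation, a distinguished constant, and residuals satisfying
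$$x\cdot y\le z\iff y\le x\backslash z\iff x\le z/y.$$
For FL-algebras we follow [13]. The implication $x\to y$ means $y/x$, validity means having value $\ge1$, and there are no primitive diamonds. Tests take the value $\bot$ off the diagonal.

The following *reduction axioms* are valid:

$$\begin{aligned}
[\alpha\cup\beta]\varphi&\leftrightarrow[\alpha]\varphi\wedge[\beta]\varphi, &\qquad \langle\alpha\cup\beta\rangle\varphi&\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi,\\
[\alpha;\beta]\varphi&\leftrightarrow[\alpha][\beta]\varphi, & \langle\alpha;\beta\rangle\varphi&\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi,\\
[\psi?]\varphi&\leftrightarrow(\psi\to\varphi), & \langle\psi?\rangle\varphi&\leftrightarrow\psi\cdot\varphi,\\
[\alpha^*]\varphi&\leftrightarrow\varphi\wedge[\alpha][\alpha^*]\varphi, & \langle\alpha^*\rangle\varphi&\leftrightarrow\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi.
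\end{aligned}$$

The monotonicity rules for $[\alpha]$ and $\langle\alpha\rangle$ are sound. Since $[\alpha^*]\varphi=\inf_n[\alpha]^n\varphi$ and $\langle\alpha^*\rangle\varphi=\sup_n\langle\alpha\rangle^n\varphi$, so are the *induction rules*
$$\frac{\varphi\to[\alpha]\varphi}{\varphi\to[\alpha^*]\varphi},\qquad\frac{\langle\alpha\rangle\varphi\to\varphi}{\langle\alpha^*\rangle\varphi\to\varphi}.$$

### 5.1 Labels

Let $\Sigma$ be a finite Fischer–Ladner closed set. This means that $\Sigma$ is closed under subformulas and that, with the left side of a reduction axiom, it contains the modal and test formulas displayed on the right. The closure of a formula has linearly many members [10].

A *label* is a map $s:\Sigma\to A$ that respects the constants, the propositional connectives and the reduction axioms. Every world $w$ of a model has a label $\ell(w)$.

As in [7, 13], let $Q_a(s,s')$ be the greatest $r\in A$ such that
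$$s([a]\varphi)\cdot r\le s'(\varphi)\ \text{ for all }[a]\varphi\in\Sigma,\qquad r\cdot s'(\varphi)\le s(\langle a\rangle\varphi)\ \text{ for all }\langle a\rangle\varphi\in\Sigma.$$
For crisp semantics, take the greatest such $r\in\{0,1\}$.

Let $S$ be a set of labels. Extend $Q_a$ to relations $Q^S_\alpha$ on $S$, for the programs occurring in $\Sigma$, by the usual clauses, giving the test $\psi?$ the weight $s(\psi)$ at $s$. Let $[\alpha]^S$ and $\langle\alpha\rangle^S$ be the corresponding operators on functions $S\to A$. Write $\widehat\varphi(s)=s(\varphi)$.

**Lemma 7.**

1. *For all modal formulas in $\Sigma$, we have $\widehat{[\alpha]\varphi}\le[\alpha]^S\widehat\varphi$ and $\langle\alpha\rangle^S\widehat\varphi\le\widehat{\langle\alpha\rangle\varphi}$.*
2. *Call $S$ **exact** if all these inequalities are equalities. If $S$ is exact, then in the model $(S,Q_a,\widehat p)$ every $\varphi\in\Sigma$ has value $s(\varphi)$ at $s$.*
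3. *If $S$ contains all labels of a model, then the inequalities in item 1 are equalities at those labels.*

*Proof.* Item 1 is proved by induction on $\alpha$. The atomic case is the definition of $Q_a$. Tests, unions and compositions follow from the reduction axioms. For the star, the function $f=\widehat{[\alpha^*]\varphi}$ satisfies $f\le\widehat\varphi$ and, by induction, $f\le[\alpha]^Sf$. So $f\le([\alpha]^S)^n\widehat\varphi$ for all $n$. Diamonds are dual.

Item 2 follows by simultaneous induction on formulas and programs.

For item 3, induction on $\alpha$ gives $R_\alpha(w,v)\le Q^S_\alpha(\ell(w),\ell(v))$. This yields the reverse inequalities at $\ell(w)$. ∎

### 5.2 End of the proof of Theorem 1(c)

Let a test-free formula $\varphi$ fail at a world $w$ of a Łukasiewicz model. Eliminate diamonds using $\langle\alpha\rangle=\neg[\alpha]\neg$. Let $\Sigma$ be the closure of $\varphi$, and fix $\varepsilon>0$.

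Choose a finite set $W_0\ni w$ whose labels are $\varepsilon$-dense, in the maximum norm, among all labels of the model. For each world in $W_0$ and each $[\alpha]\psi\in\Sigma$, add the worlds of a path witnessing its value to within $\varepsilon$. Let $S$ be the finite set of labels of all these worlds.

At the labels of $W_0$ we have $[\alpha]^S\widehat\psi\le\widehat{[\alpha]\psi}+\varepsilon$. Each $Q_a$ is $1$-Lipschitz in its first argument. Since $\alpha$ has no tests, $[\alpha]^S\widehat\psi$ is an infimum of functions $[a_1]^S\cdots[a_k]^S\widehat\psi$, and so it is $1$-Lipschitz. With Lemma 7, this gives
$$0\le[\alpha]^S\widehat\psi-\widehat{[\alpha]\psi}\le3\varepsilon\quad\text{on }S.$$

The connectives are Lipschitz and boxes are nonexpansive. By induction on formulas, the value of $\varphi$ in $(S,Q_a,\widehat p)$ is therefore within $C\varepsilon$ of $\widehat\varphi$, where $C$ depends only on $\varphi$. For small $\varepsilon$ we have a finite countermodel.

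In a finite model the star is a bounded iteration, so formula values depend continuously on the data. The data can thus be taken rational, and non-validity is recursively enumerable. Together with Proposition 6, this proves Theorem 1(c). ∎

### 5.3 A criterion for completeness

The following argument adapts the Kozen–Parikh completeness proof (see [10]). Consider a calculus containing a strongly complete propositional calculus for $\mathbf A$, the reduction axioms, and the monotonicity and induction rules.

Let $\mathcal H$ be the set of propositional valuations, with modal formulas treated as atoms, that give every theorem a value $\ge1$. By strong completeness, $\vdash\varphi$ if and only if $h(\varphi)\ge1$ for all $h\in\mathcal H$. Put $S=\{h|_\Sigma:h\in\mathcal H\}$, which is a set of labels.

Call $f:S\to A$ *definable* if it is given by a propositional combination $\ulcorner f\urcorner$ of members of $\Sigma$. For definable $f$ and $g$, we have $f\le g$ if and only if $\vdash\ulcorner f\urcorner\to\ulcorner g\urcorner$.

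Call $\alpha$ *good* if, for every definable $f$, the functions $[\alpha]^Sf$ and $\langle\alpha\rangle^Sf$ are definable and
$$\vdash\ulcorner[\alpha]^Sf\urcorner\to[\alpha]\ulcorner f\urcorner,\qquad \vdash\langle\alpha\rangle\ulcorner f\urcorner\to\ulcorner\langle\alpha\rangle^Sf\urcorner. \tag{8}$$
For FL-algebras, omit the diamond clauses.

**Lemma 8.** *Suppose that for every $\Sigma$ there are only finitely many definable functions and all atomic programs are good. Then every valid formula is a theorem.*

*Proof.* We show by induction that every program in $\Sigma$ is good. Tests, unions and compositions follow from the reduction axioms and monotonicity.

For the star, let $g=[\alpha^*]^Sf=\inf_n([\alpha]^S)^nf$. This is a meet of finitely many distinct definable functions, so it is definable. It satisfies $g\le f$ and $g\le[\alpha]^Sg$. Since $\alpha$ is good, $\vdash\ulcorner g\urcorner\to[\alpha]\ulcorner g\urcorner$. The induction rule and monotonicity give $\vdash\ulcorner g\urcorner\to[\alpha^*]\ulcorner f\urcorner$. Diamonds are dual.

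Taking $f=\widehat\varphi$ in (8) shows that $S$ is exact. By Lemma 7, every non-theorem in $\Sigma$ fails in the model on $S$. ∎

## 6. Proof of Theorem 1(a)

In this section $x\cdot y=\min(x,y)$, and we identify $\cdot$ with $\wedge$.

### 6.1 The decision procedure

Increasing bijections of $[0,1]$ preserve all connectives, infima and suprema. The orbits of this group on $[0,1]^k$ are the *order types* of tuples relative to $0$ and $1$. There are $2^{O(k\log k)}$ of them. Order types are also used in [1, 3].

If $f$ is equivariant under the group, then $f(x)$ is fixed by the stabilizer of $x$. So $f(x)$ is $0$, $1$, or a coordinate of $x$, and the choice depends only on the order type. Thus $f$ is described by a finite table.

Given a finite set $\Gamma$ and a formula $\varphi$, let $\Sigma$ be their closure and put $n=|\Sigma|$. We use Pratt's elimination method (see [10]). Let $S_0$ be the set of labels giving value $1$ to every member of $\Gamma$. Obtain $S_{j+1}$ from $S_j$ by deleting the labels at which some inequality of Lemma 7(1), computed in $S_j$, is strict.

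Each $S_j$ is a union of order types. So after $2^{O(n\log n)}$ rounds the process stops at an exact set $S_\infty$. By Lemma 7(3), no label of a global model of $\Gamma$ is ever deleted. With Lemma 7(2), this shows that $\varphi$ is a global consequence of $\Gamma$ if and only if $s(\varphi)=1$ for all $s\in S_\infty$.

It remains to compute a round. All functions involved are equivariant and have at most $3n$ arguments. Pointwise operations are computed directly on tables. Two other operations are needed.

- **Suprema and infima of $g(x,y)$ over $y\in S_j$.** Enumerate the order types of $(x,y)$ that extend the type of $x$ and have $y\in S_j$. For fixed $x$, on each such type $g$ either equals a member of $\{0,1,x_1,x_2,\dots\}$ or ranges over the whole open interval between two consecutive members. Its supremum and infimum can be read off.
- **The star.** The equivariant functions $\sup_{i\le k}(Q^{S_j}_\alpha)^i$ increase with $k$, and the sequence is constant once two consecutive terms agree. On each order type of pairs, the value can increase at most $2n+1$ times.

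The total time is $2^{O(n\log n)}$, under either semantics.

For hardness, write a classical PDL formula $\varphi$ using only $\wedge$, $\neg$ and diamonds. The map sending $0$ to $0$ and all positive values to $1$ commutes with these operations and with the program constructors. So $\varphi$ is classically satisfiable if and only if $\neg\varphi$ is not Gödel-valid, under either semantics. Classical PDL is EXPTIME-hard by the theorem of Fischer and Ladner (see [10]).

### 6.2 The calculus

Caicedo and Rodríguez [7] proved that the formulas with one pair $\Box,\Diamond$ that are valid in all Gödel models are axiomatized by Gödel propositional logic together with
$$\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\qquad \Diamond(\varphi\vee\psi)\to\Diamond\varphi\vee\Diamond\psi,\qquad\neg\Diamond0,$$
$$\Diamond(\varphi\to\psi)\to(\Box\varphi\to\Diamond\psi),\qquad(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi),$$
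necessitation for $\Box$, and monotonicity for $\Diamond$.

The calculus **GPDL** consists of these axioms and rules for every pair $[\alpha],\langle\alpha\rangle$, the reduction axioms, and the induction rules. It is sound, and it derives monotonicity for boxes.

Gödel propositional logic is strongly complete for countable theories [7, 8]. It has only finitely many term functions in finitely many variables, since they are equivariant. By Lemma 8, it remains to show that atomic programs are good.

For $0<d\le1$, the *truncation* $\mathrm{tr}_d$ sends values $\ge d$ to $1$ and fixes all other values. It is an endomorphism of the Gödel algebra. Moreover, $\mathrm{tr}_d(x)=\mathrm{tr}_d(y)$ if and only if $x\wedge d=y\wedge d$. Hence:

$(\ast)$ *If $g$ is a term function, then applying $\mathrm{tr}_d$ to some of its arguments does not change $g\wedge d$.*

The second part of the next lemma is the elimination of propositional quantifiers due to Baaz and Veith [2]. We include a proof.

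**Lemma 9.**

1. *If $Z\subseteq[0,1]^k$ is closed under increasing bijections and truncations, then $Z=\{x:\sigma(x)=1\}$ for some term $\sigma$.*
2. *If $g(x,y)$ is a term function, then so are $\sup_yg(x,y)$ and $\inf_yg(x,y)$.*

*Proof.* For item 1, treat $0$ and $1$ as two extra coordinates. For $x\in Z$, put
$$\chi_x(p)=\bigwedge_{x_i\le x_j}(p_i\to p_j)\ \wedge\bigwedge_{x_i<x_j}\big((p_j\to p_i)\to p_j\big).$$
Then $\chi_x(x)=1$. If $\chi_x(x')=1$, the map $x_i\mapsto x'_i$ is well defined and monotone, and it identifies distinct values only by sending them to $1$. So $x'$ is a truncation of a tuple with the order type of $x$, and $x'\in Z$. Take $\sigma$ to be the disjunction of the finitely many distinct $\chi_x$.

For item 2, let $f$ be either function. It is equivariant, and $f(\mathrm{tr}_dx)\wedge d=f(x)\wedge d$ by $(\ast)$. By equivariance, $f(\mathrm{tr}_dx)$ is either $1$ or less than $d$. Hence $f(\mathrm{tr}_dx)=\mathrm{tr}_df(x)$. Item 1 now gives a term $\sigma$ that equals $1$ exactly where $f$ does. For every $d\in(0,1]$,
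$$f(x)\ge d\iff f(\mathrm{tr}_dx)=1\iff\sigma(\mathrm{tr}_dx)=1\iff\sigma(x)\ge d.$$
So $f=\sigma$. ∎

Let $S$ be as in Section 5.3. It is closed under increasing bijections and truncations, because $\mathcal H$ is. Let $\sigma$ be the term given by Lemma 9(1). Substituting the members of $\Sigma$ for its variables yields a theorem, since the result has value $1$ under every $h\in\mathcal H$.

Let $f$ be a term. The relation $Q_a$ is given by the term
$$Q_a(x,y)=\bigwedge_{[a]\varphi\in\Sigma}(x_{[a]\varphi}\to y_\varphi)\ \wedge\bigwedge_{\langle a\rangle\varphi\in\Sigma}(y_\varphi\to x_{\langle a\rangle\varphi}).$$
With $y$ ranging over $[0,1]^\Sigma$, define
$$B(x)=\inf_y\big(\sigma(y)\to(Q_a(x,y)\to f(y))\big),\qquad D(x)=\sup_y\big(\sigma(y)\wedge Q_a(x,y)\wedge f(y)\big).$$
By Lemma 9(2), these are term functions of the coordinates $x_{[a]\varphi}$ and $x_{\langle a\rangle\varphi}$.

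Restricting $y$ to $S$ changes neither function. Tuples with $\sigma(y)=0$ contribute nothing. If $d=\sigma(y)>0$, then $\mathrm{tr}_dy\in S$, and by $(\ast)$ every term $g$ satisfies
$$d\wedge g(x,y)\le g(x,\mathrm{tr}_dy)\le d\to g(x,y).$$
So $B$ and $D$ define $[a]^Sf$ and $\langle a\rangle^Sf$.

Finally, take fresh variables $\bar p=(p_\varphi)_{\varphi\in\Sigma}$. Form $B^\circ$ and $D^\circ$ by substituting $[a]p_\varphi$ for $x_{[a]\varphi}$ and $\langle a\rangle p_\varphi$ for $x_{\langle a\rangle\varphi}$. In any model, let $x$ list the values of these modal formulas at $w$, and let $y$ list the values of $\bar p$ at $v$. Then $R_a(w,v)\le Q_a(x,y)$. Hence
$$B^\circ\to[a]\big(\sigma(\bar p)\to f(\bar p)\big)\qquad\text{and}\qquad\langle a\rangle\big(\sigma(\bar p)\wedge f(\bar p)\big)\to D^\circ$$
are valid. They involve only $[a]$ and $\langle a\rangle$, so they are derivable by [7].

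Now substitute $\varphi$ for each $p_\varphi$. The instance of $\sigma$ is a theorem, so monotonicity gives (8). Thus atomic programs are good, and Theorem 1(a) is proved. ∎

## 7. Proof of Theorem 2

Let $\mathbf A$ be a finite FL-algebra, with both residuals and a constant $\bar c$ for each $c\in A$ in the language. As in [13], start from a sound and strongly complete propositional calculus for $\mathbf A$. Add the reduction axioms, the monotonicity rule and the induction rule for boxes, and the axioms
$$[\alpha]\top,\qquad[\alpha]\varphi\wedge[\alpha]\psi\to[\alpha](\varphi\wedge\psi),\qquad[\alpha](\bar c\backslash\varphi)\leftrightarrow\bar c\backslash[\alpha]\varphi.$$
The last axiom is a one-sided form of an axiom in [5]. It is sound without commutativity, because $(c\backslash x)/r=c\backslash(x/r)$.

We check the hypotheses of Lemma 8. The set $S$ is finite, so there are finitely many functions $S\to A$. The function
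$$[a]^Sf(s)=\bigwedge_{s'\in S}\Big(f(s')\Big/\bigwedge_{[a]\varphi\in\Sigma}s([a]\varphi)\backslash s'(\varphi)\Big)$$
is definable using constants.

To prove (8), fix $h\in\mathcal H$ and put $s=h|_\Sigma$. For definable $f$, let $m(f)=h([a]\ulcorner f\urcorner)$. By the monotonicity rule, $m$ is well defined and monotone. By the first two axioms, there is a least definable $g$ with $m(g)\ge1$. By the third axiom, for all $c\in A$,
$$c\le m(f)\iff1\le m(c\backslash f)\iff g\le c\backslash f\iff c\le\bigwedge_{s'\in S}f(s')/g(s').$$
So $m(f)=\bigwedge_{s'}f(s')/g(s')$.

Taking $f=\widehat\varphi$ for each $[a]\varphi\in\Sigma$ gives $s([a]\varphi)\cdot g(s')\le s'(\varphi)$. Hence $g(s')\le Q_a(s,s')$. It follows that $[a]^Sf(s)\le m(f)$ for every definable $f$. Since $h$ was arbitrary, (8) holds, and Lemma 8 gives completeness. ∎

Two axiomatization questions are not settled here: a finite calculus for crisp Gödel PDL, and calculi for arbitrary finite algebras without canonical constants.
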